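# Sum Rules for the $A_k$ Generalized Loop Models: All Levels, All Solutions and Generic $q$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study polynomial solutions of the $q$-KZ equation for the $A_k$ generalized loop models on $N>k$ sites. At the Razumov–Stroganov point, we prove that the sum of the entries of every solution of level $\frac{k+1}{m}-k$ is a product of $m$ Schur functions, up to a power of $z_1\cdots z_N$. We then find all polynomial solutions at this point, in every module on which the $q$-symmetrizer of $k+1$ strands vanishes, with no assumption on the degree. Their sums form an ideal generated by squarefree products of $k$ Schur functions. Finally, we extend the sum rule to generic $q$, where the sum is a Macdonald polynomial.

## 1 Introduction

Razumov and Stroganov [RS] observed that the ground state of the XXZ chain at $\Delta=-1/2$ is related to alternating sign matrices. For the inhomogeneous $O(1)$ loop model, Di Francesco and Zinn-Justin [DZ1] proved that the entries of the ground state add up to a Schur function. Pasquier [P] deformed this ground state to a polynomial solution of the $q$-KZ equation. The loop model is recovered at a root of unity, the Razumov–Stroganov (RS) point.

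The sum rule was extended in two directions. In higher rank, the level one solution on $N=nk$ sites again sums to a Schur function [DZ2]. For $k=2$ on a cylinder, the sum is a product of two Schur functions [DZZ]; see also [KP, ANS]. Shigechi and Uchiyama [SU] combined the two directions. For $N=nk$ and level $1+\frac1k-k$, they obtained a product of $k$ Schur functions at the RS point, assuming that the solution has minimal degree. Kasatani and Takeyama [KT] constructed solutions at the levels $\frac{k+1}{m}-k$ for general $N$. To our knowledge, their sums were not known outside the cases just listed.

In this paper we determine all these sums. Fix $N>k\ge2$. For $l\in\mathbb Z/k$, let $\kappa^l$ be the partition with $\kappa^l_N=0$ such that $\kappa^l_a-\kappa^l_{a+1}$ is $1$ for $a\equiv l$ and $0$ otherwise. Let $S_l=s_{\kappa^l}(z_1,\dots,z_N)$. For $N=nk$, the $\kappa^l$ are the diagrams $Y^n_{k,l}$ of [SU].

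Call a partition $\lambda=(\lambda_1,\dots,\lambda_N)$ *$m$-tight* if $\lambda_a-\lambda_{a+k}=m$ for all $a\le N-k$. Its gap $g_l=\lambda_a-\lambda_{a+1}$ then depends only on $l=a\bmod k$, and $\sum_l g_l=m$. Put
$$S^\lambda=(z_1\cdots z_N)^{\lambda_N}\prod_{l\in\mathbb Z/k}S_l^{\,g_l},\qquad I(\lambda)=\{l: g_l>0\}.$$
Each $m$-tight $\lambda$ labels a solution $\Psi^\lambda$ of level $\frac{k+1}{m}-k$, with entries $f_w$. We prove three results.

1. **All sizes and levels** (Theorem 4.1). At the RS point, $\sum_w f_w=S^\lambda$. The sum rule of [SU] is the case $k\mid N$, $\lambda=(N-1,\dots,1,0)$.
2. **All solutions** (Theorem 4.2). At the RS point, every polynomial solution in every $A_k$ module is built from $2^k$ basic ones, with sums $\prod_{l\in I}S_l$ for $I\subseteq\mathbb Z/k$. At generic $q$, the $\Psi^\lambda$ give all polynomial solutions of their level.
3. **Generic $q$** (Theorem 4.3). There are canonical polynomial weights $\Phi_w$ such that $\sum_w\Phi_wf_w$ is a symmetric Macdonald polynomial. At the RS point all the weights become equal, and the first result is recovered.

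We rely on the description of the wheel ideals by Feigin, Jimbo, Miwa and Mukhin [FJMM] and by Kasatani [K]. The idea of identifying a sum through its zeros goes back to [DZ1, P]. For the other sign of the $q$-KZ families of [KT], an unweighted sum gives a Macdonald polynomial [CGW]. For our sign no constant weights exist at generic $q$, and Theorem 4.3 is instead modelled on the coset construction [GKO].

Section 2 treats modules of the affine Hecke algebra, and Section 3 the polynomial representation. The three theorems are proved in Section 4, using a property of Schur functions proved in Section 5. Section 6 contains concluding remarks.

## 2 Affine Hecke Algebra

### 2.1 Definitions

Write $t=q^2$, and let $p$ be the shift in the $q$-KZ equation. Fix a primitive $(k+1)$-th root of unity $\zeta$ and an integer $m\ge1$. In the *generic case* the ground field is $\mathbb C(u)$, and $t=\zeta u^m$, $p=u^{-(k+1)}$. Then
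$$t^ip^j=1\iff (i,j)\in\mathbb Z\,(k+1,m).\tag{2.1}$$
At the *RS point* $u=1$, the ground field is $\mathbb C$ and $(t,p)=(\zeta,1)$.

The algebra $\widehat H$ is generated by $T_1,\dots,T_{N-1}$ and commuting invertible $Y_1,\dots,Y_N$. The relations are the braid relations and
$$(T_i-t)(T_i+1)=0,\qquad T_iY_{i+1}T_i=tY_i,\qquad T_iY_j=Y_jT_i\quad(j\ne i,i+1).$$
They are preserved by reversing products, so the dual of a module is a module, each generator acting by its transpose. The generators used in [SU] are $-q^{-1}(T_i+1)$.

Let $\Sigma_{[a,b]}=\sum T_w$, summed over the permutations of $\{a,\dots,b\}$. An *$A_k$ module* is a finite-dimensional module on which every $\Sigma_{[a,a+k]}$ vanishes. This is the vanishing condition on the $q$-symmetrizer in [SU].

A *weight* is a joint eigenvalue of $(Y_1,\dots,Y_N)$. Multiplicities refer to generalized eigenspaces. At the RS point, the trivial module, with $T_i=\zeta$ and weight $\chi=(\zeta^{N-1},\dots,\zeta,1)$, is an $A_k$ module. A covector $v$ is *invariant* if $vT_i=tv$ for all $i$.

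### 2.2 Words and intertwiners

A *word* $w=(a_1,\dots,a_N)$ is an ordering of the letters $1,\dots,N$, and $s_iw$ is obtained by swapping positions $i$ and $i+1$. If $w=s_{i_\ell}\cdots s_{i_1}(1,\dots,N)$ is reduced, put $T_w=T_{i_\ell}\cdots T_{i_1}$ and $\ell(w)=\ell$. For a sequence $y$, put $y_w=(y_{a_1},\dots,y_{a_N})$.

For $I\subseteq\mathbb Z/k$, let $\mathcal W_I$ be the set of words in which

- $a$ precedes $a+k$ for all $a$, and
- $a$ precedes $a+1$ whenever $a\bmod k\notin I$.

For $N=nk$, reducing the letters modulo $k$ identifies $\mathcal W_{\mathbb Z/k}$ with the unrestricted paths of [SU], and $\mathcal W_{\{0\}}$ with the restricted paths.

We use the standard intertwiners [M2]. On a vector of weight $y$ with $r=y_{i+1}/y_i\ne1$, set
$$\phi_i=T_i+\frac{t-1}{r-1}.$$
The result has weight $s_iy$. Applying $\phi_i$ twice multiplies by $(tr-1)(r-t)/(r-1)^2$, so $\phi_i$ is injective unless $r=t^{\pm1}$. We have $\phi_i=T_i+1$ for $r=t$, and $\phi_i=T_i-t$ for $r=t^{-1}$.

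### 2.3 Modules generated by a weight vector

**Proposition 2.1.** *Let $\gamma$ be a partition, and let $\xi\neq0$ be a vector of weight $y_a=t^{N-a}p^{\gamma_a}$ in an $A_k$ module $M$.*

1. *In the generic case, $\gamma$ is $m$-tight.*
2. *If $T_a\xi=t\xi$ whenever $a\bmod k\notin I$, then $\widehat H\xi$ is spanned by the $T_w\xi$ with $w\in\mathcal W_I$.*
3. *At the RS point, $\chi$ has multiplicity one in $\widehat H\xi$, and $\widehat H\xi$ has an invariant covector $v$ with $v(\xi)=1$.*
4. *At the RS point, $T_a\xi=t\xi$ if and only if $T_{a+k}\xi=t\xi$, for $a+k<N$.*

*Proof.* (1) Fix $a$ and consider the words that rearrange only $a,\dots,a+k$. The numbers $y_a,\dots,y_{a+k}$ are distinct. Hence the module for these strands induced from the weight $y$ has a basis of weight vectors $\xi_w=T_w\xi+(\text{shorter terms})$, obtained by applying intertwiners to $\xi$.

Write $\Sigma_{[a,a+k]}\xi=\sum c_w\xi_w$. The longest word has coefficient $1$. If $s_iw$ is longer than $w$, the plane spanned by $\xi_w$ and $\xi_{s_iw}$ is stable under $T_i$. The image of $T_i+1$ in this plane is spanned by $\xi_{s_iw}+\frac{r-t}{r-1}\xi_w$. Since $\Sigma_{[a,a+k]}\xi$ lies in the image of $T_i+1$, we get $c_w=\frac{r-t}{r-1}c_{s_iw}$. Therefore
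$$c_w=\prod_{\substack{a\le b<b'\le a+k\\ b\text{ precedes }b'\text{ in }w}}\frac{y_{b'}-ty_b}{y_{b'}-y_b}.$$
Only the factor with $(b,b')=(a,a+k)$ can vanish. In the generic case it vanishes only if $\gamma_a-\gamma_{a+k}=m$, by (2.1).

The weights of the $\xi_w$ are distinct, so $c_w\xi_w=0$ in $M$ for each $w$. The identity word gives (1). In both cases we also obtain a relation of Garnir type:
$$\xi_w=0\ \text{ in } M\quad\text{if } a+k\text{ precedes } a\text{ in } w.\tag{2.2}$$

(2) The $T_w\xi$, over all words, span $\widehat H\xi$. Suppose $a+k$ precedes $a$ in $w$. Factor $T_w=T_{w'}T_{w''}$ with lengths adding, where $w''$ puts $a,\dots,a+k$ in the order they have in $w$. By (2.2), $T_w\xi$ is a combination of shorter terms. If $a+1$ precedes $a$ and $T_a\xi=t\xi$, factor out $T_a$ instead. Induction on the length proves (2).

(3) Modulo shorter terms, $T_w\xi$ has weight $\chi_w$. Suppose $w\in\mathcal W_{\mathbb Z/k}$ begins with $1,\dots,j-1$. Its next letter lies in $[j,j+k-1]$, and only $j$ in this range is congruent to $j$ modulo $k+1$. Thus
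$$\text{the identity is the only }w\in\mathcal W_{\mathbb Z/k}\text{ with }\chi_w=\chi.\tag{2.3}$$
This proves multiplicity one. Now apply this to $(\xi,1)$ in the direct sum of $M$ and the trivial module. The submodule it generates cannot contain $(0,1)$, so it is the graph of the required $v$.

(4) For simplicity of notation take $a=1$. Suppose $T_{k+1}\xi=t\xi$, and let $\eta=\phi_{k-1}\cdots\phi_1\xi$. Then $T_{k+1}\eta=t\eta$, while (2.2) gives $\phi_k\eta=(T_k+1)\eta=0$. The braid relation for $T_k,T_{k+1}$ forces $\eta=0$, because $t\ne-1$. The intertwiners $\phi_2,\dots,\phi_{k-1}$ here have $r=t^{-2},\dots,t^{1-k}$, so they are injective. Hence $(T_1-t)\xi=\phi_1\xi=0$.

For the converse take $\eta=\phi_3\cdots\phi_{k+1}\xi$. It satisfies $T_1\eta=t\eta$ and $T_2\eta=-\eta$, and the same argument applies. ∎

## 3 Polynomial Representation

### 3.1 The $q$-KZ equation

Let $s_i$ also denote the exchange of $z_i$ and $z_{i+1}$, and put $\omega f=f(pz_N,z_1,\dots,z_{N-1})$. The algebra $\widehat H$ acts on the polynomial ring $\mathcal P$ by
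$$T_i=ts_i+\frac{(t-1)z_{i+1}}{z_i-z_{i+1}}(s_i-1),\qquad Y_i=t^{i-1}T_i\cdots T_{N-1}\,\omega\,T_1^{-1}\cdots T_{i-1}^{-1}.$$
Note that $T_if=tf$ if and only if $s_if=f$.

For a module $M$, put $\sigma=Y_1T_1^{-1}\cdots T_{N-1}^{-1}$. The $q$-KZ equation for $\Psi\in M\otimes\mathcal P$ is
$$s_i\Psi=\check R_i\Psi,\qquad \omega\Psi=\sigma\Psi,\qquad \check R_i=\frac{(z_i-z_{i+1})T_i+(t-1)z_{i+1}}{tz_i-z_{i+1}},\tag{3.1}$$
where $T_i$ and $\sigma$ act on $M$. Equivalently, $v\mapsto v\cdot\Psi$ is a homomorphism $M^*\to\mathcal P$. Homogeneous parts of solutions are solutions.

Write $\nu^+$ for the decreasing rearrangement of an exponent $\nu$. The *word of $\nu$* is the $w$ with $\nu=(\nu^+)_w$ in which letters with equal parts appear in increasing order. A polynomial is *bounded by* a partition $\mu$ if all its exponents satisfy $\nu^+\le\mu$ in the dominance order. This property is preserved by $\widehat H$.

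The $Y_i$ are triangular on monomials. For independent $p,t$, their monic eigenvectors are the nonsymmetric Macdonald polynomials $E_\nu$ [M2, K]. The polynomial $E_\nu$ is bounded by $\mu=\nu^+$. Its weight is $y_w$, where $y_a=t^{N-a}p^{\mu_a}$ and $w$ is the word of $\nu$. We write $P_\mu$ for the symmetric Macdonald polynomial.

**Lemma 3.1.** *Let $\Psi=\sum\xi_\nu z^\nu\ne0$ be a homogeneous solution. Let $\gamma$ be lexicographically largest among the $\nu^+$ with $\xi_\nu\neq0$. Then $\xi_\gamma$ is nonzero, has weight $(t^{N-a}p^{\gamma_a})_a$, and satisfies $T_a\xi_\gamma=t\xi_\gamma$ whenever $\gamma_a=\gamma_{a+1}$. If $\nu^+=\gamma$ and $w$ is the word of $\nu$, then $\xi_\nu=t^{-\ell(w)}T_w\xi_\gamma$.*

*Proof.* Modulo monomials whose sorted exponent is lower, $T_iz^\nu$ equals $z^{s_i\nu}$, $tz^\nu$ or $tz^{s_i\nu}+(t-1)z^\nu$, according as $\nu_i$ is greater than, equal to or less than $\nu_{i+1}$. Comparing coefficients in the equation gives $T_i\xi_\nu=t\xi_{s_i\nu}$ when $\nu^+=\gamma$ and $\nu_i\ge\nu_{i+1}$. This proves everything but the weight. The weight follows from triangularity, since $\gamma$ is the highest element of its orbit. ∎

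We call $\gamma$ the *leading exponent* and $\xi_\gamma$ the *leading coefficient* of $\Psi$.

### 3.2 The wheel condition

In the generic case, let $\mathcal I$ be the ideal of Laurent polynomials that vanish whenever
$$z_{i_{j+1}}=tp^{r_j}z_{i_j}\quad(1\le j\le k).\tag{3.2}$$
Here the indices are distinct, $r_j\ge0$, $\sum r_j\le m-1$, and $i_j<i_{j+1}$ if $r_j=0$.

Call $\nu$ *admissible* if $\nu^+_a-\nu^+_{a+k}\ge m$ for all $a$, and $a$ precedes $a+k$ in the word of $\nu$ whenever equality holds. We use the following two results, with $r=m+1$ in the notation of their sources.

- **[K, Theorem 1.1].** The ideal $\mathcal I$ is stable under $\widehat H$. The admissible $E_\nu$ specialize without poles to the generic case and form a basis of $\mathcal I$.
- **[FJMM, Theorem 2.4].** The $P_\mu$ with $\mu_a-\mu_{a+k}\ge m+1$ for all $a$ specialize without poles and form a basis of the symmetric polynomials in $\mathcal I$.

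Neither result requires $m$ to be prime to $k+1$. The first is stated for one choice of $\zeta$, and the other choices follow by Galois conjugation.

Let $\lambda$ be $m$-tight and $I=I(\lambda)$. Its admissible rearrangements are the $\lambda_w$ with $w\in\mathcal W_I$. Let $V_\lambda$ be the span of the corresponding $E_{\lambda_w}$. The next statement is essentially contained in [KT, KP]. We give a proof that covers all $m$.

**Proposition 3.2.** *$V_\lambda$ is an $A_k$ module. The vectors in it with $T_i=t$ for all $i\not\equiv N\pmod k$ form a space of dimension at most one.*

*Proof.* Symmetric polynomials in the $Y_i$ are central. They act on $E_\nu$ through the multiset $\{t^{N-a}p^{\nu^+_a}\}$. By (2.1), this multiset records the numbers $\nu^+_a+m\lfloor a/(k+1)\rfloor$ in each class of $a$ modulo $k+1$. For admissible $\nu$ these numbers decrease weakly in each class, so they determine $\nu^+$. Hence $V_\lambda$ is an eigenspace of the centre in $\mathcal I$, and so a submodule.

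Put $y_a=t^{N-a}p^{\lambda_a}$. Suppose $a<b$ and $y_a/y_b=t^\epsilon$ with $\epsilon\in\{0,\pm1\}$. Then $(b-a-\epsilon,\lambda_a-\lambda_b)=j(k+1,m)$ for some $j\ge0$.

- If $j=0$, then $b=a+1$ and $\lambda_a=\lambda_b$.
- If $j\ge1$, then $b\ge a+jk$ and $\lambda_b=\lambda_{a+jk}$. So the letters $a,a+k,\dots,a+jk,a+jk+1,\dots,b$ occur in this order in every word of $\mathcal W_I$.

In particular, letters with equal $y$ occur in increasing order and are never adjacent. Consequently the weight $y_w$ determines $w$, even among words that are one swap away from $\mathcal W_I$.

It follows that $\phi_iE_{\lambda_w}=0$ if $s_iw\notin\mathcal W_I$. If $s_iw\in\mathcal W_I$, then $r\ne t^{\pm1}$, and $\phi_iE_{\lambda_w}$ is a nonzero multiple of $E_{\lambda_{s_iw}}$. The words of $\mathcal W_I$ are the linear extensions of a partial order, so they are connected by such swaps. Thus each $E_{\lambda_w}$ generates $V_\lambda$ under the $T_i$.

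Choose $l\in I$. Take the word that lists the residue classes $l+1,\dots,l+k$ in turn, each in increasing order. It lies in $\mathcal W_I$, and its vector has $T_i=-1$ inside each of the $k$ blocks. So $V_\lambda$ is a quotient of the module induced from the sign representation of these blocks.

The finite Hecke algebra is split semisimple here. By Young's rule, the invariants of a parabolic subalgebra in this induced module are counted by $0$–$1$ matrices with the two lists of block sizes as margins. Write $N=nk+n'$ with $0\le n'<k$. Our blocks have size $n+1$ ($n'$ times) or $n$. There is no such matrix if the other list has a part $k+1$, and exactly one if it is $(n',k,\dots,k)$. ∎

Let $\overline V_\lambda\subset\mathbb C[z]$ be the set of values at $u=1$ of the elements of $V_\lambda$ that are regular there. These elements form an $\widehat H$-stable lattice over the local ring at $u=1$. Hence $\overline V_\lambda$ is an $A_k$ module at the RS point, of dimension $|\mathcal W_I|$. By (2.3), $\chi$ has multiplicity one in it.

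### 3.3 The part of lowest degree

Put $z'=(z_1,\dots,z_{N-k})$ and $z''=(z_{N-k+1},\dots,z_N)$. Let $\mu''$ denote the last $k$ parts of $\mu$, and let $\Sigma''=\Sigma_{[N-k+1,N]}$. If $f$ is bounded by $\mu$, each of its monomials has degree at least $|\mu''|$ in any $k$ variables. Write $\operatorname{in}f$ for the part of $f$ of degree exactly $|\mu''|$ in $z''$.

The coefficients of $P_{\mu''}(z'')$ have denominators dividing a product of factors $1-p^it^j$ with $1\le j\le k$ [Kn]. So it is regular both in the generic case and at the RS point. There it equals
$$\epsilon_{\mu''}=e_k(z'')^{\mu_N}\prod_{j=1}^{k-1}e_j(z'')^{\mu_{N-k+j}-\mu_{N-k+j+1}}\tag{3.3}$$
by [M1, VI (4.14)], where $e_j$ is the elementary symmetric polynomial.

**Lemma 3.3.** *For independent $p,t$, let $f$ be $P_\mu$ or an $E_\nu$ with $\nu^+=\mu$. Then $\operatorname{in}(\Sigma''f)=g(z')P_{\mu''}(z'')$ for some polynomial $g$. The same holds in the generic case for $f\in V_\mu$, and for the $P_\mu$ in the basis of [FJMM].*

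*Proof.* For a $k$-element set $A$, define $\operatorname{in}_A$ in the same way using the variables indexed by $A$. We have
$$T_j=ts_j+\frac{(t-1)z_{j+1}}{z_j-z_{j+1}}(s_j-1),\qquad tT_j^{-1}=s_j+\frac{(t-1)z_j}{z_j-z_{j+1}}(s_j-1).$$
If $j\in A$ and $j+1\notin A$, the last term raises the degree in the variables of $A$. Hence $\operatorname{in}_AT_j^{-1}=t^{-1}s_j\operatorname{in}_{s_jA}$ in this case. Applying this $N-k$ times gives
$$\operatorname{in}\circ\,\omega T_1^{-1}\cdots T_{N-k}^{-1}=t^{k-N}\,\omega s_1\cdots s_{N-k}\circ\operatorname{in}.$$
The operator $\omega s_1\cdots s_{N-k}$ is the cyclic operator in $z''$ alone, and the $T_j$ with $j>N-k$ commute with $\operatorname{in}$. Therefore $\operatorname{in}\circ Y_{N-k+i}=Y_i''\circ\operatorname{in}$, where the $Y''_i$ are the operators for the $k$ variables $z''$.

The eigenvalues of the $Y_i''$ involve only the powers $t^0,\dots,t^{k-1}$. So $\operatorname{in}E_\nu$ is zero unless the word of $\nu$ ends with the $k$ largest letters. In that case it is a polynomial in $z'$ times $E_{\nu''}(z'')$, where $\nu''$ is a rearrangement of $\mu''$. Now $\Sigma''E_{\nu''}$ is a multiple of $P_{\mu''}$, and $P_\mu$ is a combination of the $E_\nu$ with $\nu^+=\mu$ [M2].

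The identity specializes because $g$ is the coefficient of $(z'')^{\mu''}$ on the left-hand side. ∎

## 4 The $q$-KZ Equation and the Sum Rules

### 4.1 The sum rule at the RS point

The inclusion $V_\lambda\subset\mathcal P$ is a solution $\Psi^\lambda$ of (3.1) with values in $M_\lambda=V_\lambda^*$. It has level $\frac{k+1}m-k$, and it is the solution of [KT] written in the dual of the span of its entries. At the RS point we replace $V_\lambda$ by $\overline V_\lambda$.

**Theorem 4.1.** *Let $\lambda$ be $m$-tight and $I=I(\lambda)$. There is a unique basis $(f_w)_{w\in\mathcal W_I}$ of $V_\lambda$ such that the coefficient of $z^{\lambda_{w'}}$ in $f_w$ is $\delta_{ww'}$ for all $w,w'\in\mathcal W_I$. The $f_w$ and $E_\lambda$ are regular at the RS point, and there*
$$\sum_{w\in\mathcal W_I}f_w\;=\;E_\lambda\;=\;(z_1\cdots z_N)^{\lambda_N}\prod_{l\in\mathbb Z/k}S_l^{\,g_l}.\tag{4.1}$$
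*Every symmetric polynomial in $\overline V_\lambda$ is a constant multiple of this one.*

*Proof.* **Step 1: there is a symmetric polynomial.** Let $U$ be a simple submodule of $\overline V_\lambda$. Its inclusion in $\mathcal P$ is a solution with values in $U^*$, whose leading coefficient has weight $\chi$ and generates $U^*$. By Proposition 2.1(3), $U^*$ has a nonzero invariant covector. That is, $U$ contains a symmetric polynomial $F\neq0$.

Symmetric polynomials have weight $\chi$, which has multiplicity one in $\overline V_\lambda$. So $F$ spans this weight space and lies in every nonzero submodule.

**Step 2: $F$ is a multiple of $S^\lambda$.** Lift $F$ to a regular element $\widehat F\in V_\lambda$. Substitute $z_{j+1}=tx_jz_j$ for $1\le j\le k$. By (3.2), the result vanishes at all points $x_j=p^{r_j}$ with $r_j\ge0$ and $\sum r_j\le m-1$. Hence its divided differences of total order less than $m$ on these points vanish.

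As $u\to1$, these divided differences tend to nonzero multiples of the partial derivatives at $x=(1,\dots,1)$. So $F$ vanishes to order at least $m$ along
$$z_{j+1}=\zeta^jz_1\qquad(1\le j\le k).\tag{4.2}$$
By Proposition 5.2, $F=\sum c_\mu S^\mu$, summed over $m$-tight $\mu\le\lambda$. All these $\mu$ satisfy $|\mu''|=|\lambda''|$.

Apply Lemma 3.3 to $\widehat F$ and set $u=1$. Since $\Sigma''$ acts on $F$ by a nonzero scalar, $\operatorname{in}F=g(z')\epsilon_{\lambda''}$ for some $g$. On the other hand, Lemma 5.1 gives
$$\operatorname{in}F=\sum_\mu c_\mu\,g_\mu(z')\,\epsilon_{\mu''},\qquad g_\mu\ne0.$$
The $\epsilon_{\mu''}$ are linearly independent, and $\mu''$ determines the $m$-tight partition $\mu$. Thus $c_\mu=0$ for $\mu\ne\lambda$.

Now rescale $E_\lambda$ by a power of $u-1$ so that it has a finite nonzero limit. This limit has weight $\chi$, so it is a multiple of $S^\lambda$. Both $E_\lambda$ and $S^\lambda$ contain $z^\lambda$ with coefficient $1$. Hence no rescaling was needed, and $E_\lambda\to S^\lambda$.

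**Step 3: the basis.** The elements of $\overline V_\lambda$ with no monomial in the orbit of $z^\lambda$ form a submodule. It does not contain $S^\lambda$, so it is zero by Step 1. Thus the coefficient functionals $\xi_\nu$ with $\nu^+=\lambda$ span $\overline V_\lambda^{\,*}$.

By Lemma 3.1 and Proposition 2.1(2), this space is already spanned by
$$\xi_{\lambda_w}=t^{-\ell(w)}T_w\xi_\lambda,\qquad w\in\mathcal W_I.\tag{4.3}$$
By dimension they form a basis. By Nakayama's lemma they are also a basis of the dual of the lattice, so the dual basis $(f_w)$ exists and is regular at $u=1$. Every $z^{\lambda_w}$ has coefficient $1$ in $S^\lambda$, so $S^\lambda=\sum f_w$ at $u=1$. ∎

**Example.** For $k=2$, $m=1$ and $\lambda=(1,0,0)$, the basis is $f_{123}=z_1-t^{-2}z_3$ and $f_{213}=z_2-t^{-1}z_3$. At $t=\zeta$ its sum is $z_1+z_2+z_3$.

**Remark 1.** Take $m=k$ and $\delta=(N-1,\dots,1,0)$. The polynomial $\Delta=\prod_{i<j}(tz_i-z_j)$ lies in $\mathcal I$, because some $r_j$ in (3.2) must be zero. Its components in the spaces $V_\mu$ with $\mu\le\delta$ satisfy $T_i=-1$ for all $i$, so each is a multiple of $\Delta$. Hence $\Delta\in V_\delta$.

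The entries of the solution in [SU] are generated from $\Delta$ by the Hecke operators, so they lie in $\overline V_\delta$. Any invariant weighted sum of them is therefore a multiple of $\prod_lS_l$, which is their formula.

**Remark 2.** The degree and the order of vanishing alone do not determine the sum. For $k=m=2$ and $N=4$, both $S_1^2$ and $z_1z_2z_3z_4S_0^2$ are bounded by $(4,2,2,0)$ and vanish to order two. Lemma 3.3 is what separates them.

### 4.2 All polynomial solutions

We first work at the RS point. Since $p=1$, the solutions form a module over the ring $\Lambda$ of symmetric polynomials.

For $I\ne\emptyset$, put $\lambda^I=\sum_{l\in I}\kappa^l$, which is $|I|$-tight. Let $\Psi^I$ be the corresponding solution, $M_I$ its module, and $\xi_I$ its leading coefficient. For $I=\emptyset$, take $\lambda^I=0$, the trivial module and $\Psi^I=1$.

For an $A_k$ module $M$, define
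$$M^I=\{\xi\in M:\ \xi\text{ has weight }\chi,\ \ T_a\xi=\zeta\xi\text{ whenever }a\bmod k\notin I\}.$$

**Theorem 4.2.** *Let $M$ be an $A_k$ module at the RS point.*

1. *For each $\xi\in M^I$ there is a unique homomorphism $\varphi_\xi:M_I\to M$ sending $\xi_I$ to $\xi$. The solutions $\varphi_\xi(\Psi^I)$, over all $I$ and $\xi$, generate all polynomial solutions over $\Lambda$.*
2. *Let $v$ be an invariant covector. The sums $v\cdot\Psi$ of all polynomial solutions form the ideal*
$$\Big(\prod_{l\in I}S_l\ :\ I\subseteq\mathbb Z/k,\ v(M^I)\ne0\Big)\subseteq\Lambda.$$
3. *Suppose $M$ is generated by a vector $\xi\neq0$ of weight $\chi$, and let $I=\{a\bmod k: T_a\xi\ne\zeta\xi\}$. Then the solutions form a free $\Lambda$-module of rank one. Its generator $\varphi_\xi(\Psi^I)$ has sum $v(\xi)\prod_{l\in I}S_l$.*

*In the generic case, every polynomial solution in an $A_k$ module is a sum of homomorphic images of solutions $\Psi^\lambda$ with $\lambda$ $m$-tight.*

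*Proof.* Let $\xi\in M^I$. By Proposition 2.1(2), the vector $(\xi_I,\xi)\in M_I\oplus M$ generates a module of dimension at most $|\mathcal W_I|$. By (4.3), this module projects onto $M_I$, which has that dimension. So it is the graph of a homomorphism $\varphi_\xi$, which is unique because $\xi_I$ generates $M_I$.

Let $\Psi$ be a homogeneous solution with leading exponent $\gamma$ and leading coefficient $\xi$. Put $I=\{a\bmod k:T_a\xi\ne\zeta\xi\}$, so that $\xi\in M^I$. By Proposition 2.1(4), $T_a\xi\ne\zeta\xi$ for *every* $a$ whose residue lies in $I$. Lemma 3.1 then gives $\gamma_a>\gamma_{a+1}$ for all such $a$. Hence $\gamma-\lambda^I$ is a partition.

The solution
$$\Psi-s_{\gamma-\lambda^I}(z)\,\varphi_\xi(\Psi^I)$$
has the same degree as $\Psi$, and is zero or has a smaller leading exponent. Induction proves (1).

The polynomial $v\cdot\varphi_\xi(\Psi^I)$ is symmetric, and its coefficient of $z^{\lambda^I}$ is $v(\xi)$. For $I\neq\emptyset$ it lies in $\overline V_{\lambda^I}$. By Theorem 4.1 it equals $v(\xi)\prod_{l\in I}S_l$, and this is also clear for $I=\emptyset$. This proves (2).

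In the situation of (3), every leading coefficient is a multiple of $\xi$ by Proposition 2.1(3). So the induction uses only the one solution $\varphi_\xi(\Psi^I)$.

In the generic case, the leading exponent $\gamma$ is $m$-tight by Proposition 2.1(1). The same graph argument gives a homomorphism $M_\gamma\to M$ matching the leading coefficients. Subtract the image of $\Psi^\gamma$ and use induction. ∎

**Remark 3.** Part (3) applies to $M_{\mathbb Z/k}$. It shows that every polynomial solution in this module is a symmetric multiple of the one with sum $\prod_lS_l$, so minimality of the degree need not be assumed. Taking direct sums of the $M_I$ shows that every ideal generated by squarefree products of the $S_l$ occurs in (2).

### 4.3 The sum rule for generic $q$

In the generic case an $A_k$ module has no nonzero invariant covector, since $\Sigma_{[1,k+1]}$ would act on it by a nonzero scalar. The weights in a sum rule must therefore depend on $z$. The natural condition on a covector $\Phi\in M_\lambda^*\otimes\mathcal P$ is the adjoint exchange relation
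$$(s_i\Phi)\,\check R_i=\Phi\qquad(1\le i<N),\tag{4.4}$$
which makes $\Phi\cdot\Psi^\lambda$ symmetric. Write $\Phi=\sum_wf_w\otimes\Phi_w$, so that $\Phi\cdot\Psi^\lambda=\sum_w\Phi_wf_w$.

Let $\kappa=\kappa^{N\bmod k}$, that is, $\kappa_a=\lfloor (N-a)/k\rfloor$.

**Theorem 4.3.** *Let $\lambda$ be $m$-tight. The least degree of a nonzero polynomial solution of (4.4) is $|\kappa|$. The solution of this degree is unique up to a scalar, and it can be normalized so that*
$$\sum_{w\in\mathcal W_{I(\lambda)}}\Phi_w(z)\,f_w(z)=P_{\lambda+\kappa}(z;p,t).\tag{4.5}$$
*With this normalization, every $\Phi_w$ is regular at the RS point and equals $s_\kappa$ there. In particular, $P_{\lambda+\kappa}$ tends to $s_\kappa S^\lambda$ as $u\to1$.*

*Proof.* **Step 1: uniqueness.** With $T_i$ acting on $V_\lambda=M_\lambda^*$, equation (4.4) reads
$$(tz_i-z_{i+1})\Phi=\big((z_i-z_{i+1})T_i+(t-1)z_{i+1}\big)s_i\Phi.$$
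Let $c\,z^\gamma$ be the lexicographically leading term of a homogeneous solution. Then the leading term of $s_i\Phi$ is $tT_i^{-1}c\,z^\gamma$. Since $s_i\Phi$ contains $c\,z^{s_i\gamma}$, we get $\gamma_i\ge\gamma_{i+1}$, with $T_ic=tc$ in case of equality.

As $V_\lambda$ is an $A_k$ module, $\gamma$ cannot have $k+1$ equal parts. Hence $\gamma_a\ge\kappa_a$ for all $a$. In degree $|\kappa|$ we must have $\gamma=\kappa$, and then $c$ is determined up to a scalar by Proposition 3.2. So there is at most one solution of this degree, up to a scalar.

**Step 2: existence.** On $V_\lambda\otimes\mathcal P$ define
$$\widetilde T_i(f\otimes g)=T_if\otimes s_ig+f\otimes\frac{(t-1)z_{i+1}}{z_i-z_{i+1}}(s_ig-g).$$
This is the module induced from $V_\lambda$ to the algebra generated by the $T_i$ and the $z_j$. So the $\widetilde T_i$ satisfy the Hecke relations. Equation (4.4) says exactly that $\widetilde T_i\Phi=t\Phi$. Thus
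$$\Phi^0=\sum_{w\in\mathfrak S_N}\widetilde T_w(E_\lambda\otimes z^\kappa)$$
is a solution, and its entries are bounded by $\kappa$.

By Theorem 4.1, $\Phi^0$ is regular at $u=1$, with value $S^\lambda\otimes\Sigma_{[1,N]}z^\kappa$. We use the Hall–Littlewood symmetrization formula [M1, M2]:
$$\Sigma_{[1,N]}z^\kappa=\sum_{w\in\mathfrak S_N}w\Big(z^\kappa\prod_{i<j}\frac{z_i-tz_j}{z_i-z_j}\Big).$$
At $t=\zeta$ each term vanishes on (4.2). The coefficient of $z^\kappa$ is a product of $t$-factorials of integers at most $k$, so it is nonzero. The only $1$-tight partition $\mu\le\kappa$ is $\kappa$ itself, since any such $\mu$ has $\mu_a\ge\kappa_a$. Proposition 5.2 now gives $\Sigma_{[1,N]}z^\kappa=C s_\kappa$ at $t=\zeta$, with $C\ne0$. By (4.1), every entry $\Phi^0_w$ tends to $Cs_\kappa$.

**Step 3: the sum.** The polynomial $G=\Phi^0\cdot\Psi^\lambda$ is symmetric, lies in $\mathcal I$, and is bounded by the $(m+1)$-tight partition $\lambda+\kappa$. By [FJMM] and Lemma 5.1,
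$$G=\sum c_\mu P_\mu,$$
summed over $(m+1)$-tight $\mu\le\lambda+\kappa$. These satisfy $|\mu''|=|\lambda''|$, because $\kappa''=0$.

We have $\operatorname{in}G=\sum_w\Phi^0_w(z',0)\operatorname{in}f_w$. Apply $\Sigma''$, which multiplies the left-hand side by a nonzero scalar. Lemma 3.3 gives $\operatorname{in}G=g(z')P_{\lambda''}(z'')$.

The same lemma gives $\operatorname{in}P_\mu=g_\mu(z')P_{\mu''}(z'')$, and $g_\mu\ne0$ because $z^\mu$ occurs in $P_\mu$. Hence $c_\mu=0$ unless $\mu''=\lambda''$, that is, unless $\mu=\lambda+\kappa$.

So $G=c(u)P_{\lambda+\kappa}$, where $c(u)$ is the coefficient of $z^{\lambda+\kappa}$ in $G$. By Step 2, $c(1)=C\neq0$. The solution $\Phi=\Phi^0/c(u)$ has all the stated properties. ∎

## 5 Products of Schur Functions

**Lemma 5.1.** *Let $\lambda$ be $m$-tight, and let $\mu\le\lambda$ satisfy $\mu_a-\mu_{a+k}\ge m$ for all $a$. Then $\mu$ is $m$-tight and $|\mu''|=|\lambda''|$. Moreover, $\operatorname{in}S^\mu=g_\mu(z')\,\epsilon_{\mu''}$ with $g_\mu\neq0$.*

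*Proof.* By telescoping and dominance,
$$m(N-k)\le\sum_{a\le N-k}(\mu_a-\mu_{a+k})=\sum_{a\le k}\mu_a-|\mu''|\le\sum_{a\le k}\lambda_a-|\lambda''|=m(N-k).$$
Equality throughout gives the first two claims.

The part of a Schur function $s_\alpha$ of lowest degree in $z''$ is $s_{\alpha/\alpha''}(z')\,s_{\alpha''}(z'')$, which is nonzero. For $\alpha=\kappa^l$ or $\alpha=(1^N)$, the diagram $\alpha''$ has at most one column. Multiplying over the factors of $S^\mu$ gives (3.3). ∎

**Proposition 5.2.** *Let $\lambda$ be $m$-tight. A symmetric polynomial that is bounded by $\lambda$ and vanishes to order at least $m$ along (4.2) is a linear combination of the $S^\mu$ with $\mu\le\lambda$ $m$-tight.*

*Proof.* First, each $S_l$ vanishes on (4.2), by the determinant argument used in [P, SU]. Indeed, the exponents $\kappa^l_a+N-a$ all avoid one residue class $c$ modulo $k+1$. Since $\sum_{j=0}^k\zeta^{j(d-c)}=0$ for $d\not\equiv c$, the first $k+1$ rows of the alternant are linearly dependent on (4.2). Hence $S^\mu$ vanishes to order at least $m$ for every $m$-tight $\mu$.

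Now let $F\ne0$ satisfy the hypotheses, with lexicographically leading exponent $\mu$. Fix $a\le N-k$. Extract from $F$ the coefficient of $\prod_{b\notin[a,a+k]}z_b^{\mu_b}$. This is a symmetric polynomial $F_a$ in $k+1$ variables, with leading exponent $(\mu_a,\dots,\mu_{a+k})$. By the symmetry of $F$, it vanishes to order at least $m$ along the line $(x,\zeta x,\dots,\zeta^kx)$.

At a point of this line with $x\neq0$, the elementary symmetric polynomials $e_1,\dots,e_{k+1}$ are local coordinates, and the line is given by $e_1=\dots=e_k=0$. So every monomial $e_1^{d_1}\cdots e_{k+1}^{d_{k+1}}$ of $F_a$ has $d_1+\dots+d_k\ge m$.

These monomials have distinct leading exponents. In each such exponent, the first part exceeds the last by $d_1+\dots+d_k$. Therefore $\mu_a-\mu_{a+k}\ge m$.

By Lemma 5.1, $\mu$ is $m$-tight. Subtracting a multiple of $S^\mu$ from $F$ preserves the hypotheses and lowers the leading exponent. Induction completes the proof. ∎

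## 6 Conclusion

The product of $k$ Schur functions found in [SU] is one of the sums $S^\lambda$, which cover every size $N>k$ and every level $\frac{k+1}m-k$. At the RS point, each solution in an $A_k$ module is built from the $2^k$ solutions $\Psi^I$, and the ideal of sums is determined by the vectors of weight $\chi$. Away from this point the sum rule persists as (4.5).

Some questions are not addressed here. We have not proved positivity of the entries in the rhombus tiling basis of [SU], nor found objects enumerated by $S^\lambda(1,\dots,1)$ for $k\ge3$. Our argument also does not cover the fused higher rank models suggested in [Z].

## References

- [ANS] K. Al Qasimi, B. Nienhuis, J. Stokman, *Towers of solutions of qKZ equations and their applications to loop models*, arXiv:1903.08677.
- [CGW] L. Cantini, J. de Gier, M. Wheeler, *Matrix product formula for Macdonald polynomials*, arXiv:1505.00287.
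- [DZ1] P. Di Francesco, P. Zinn-Justin, *Around the Razumov–Stroganov conjecture: proof of a multi-parameter sum rule*, Electron. J. Combin. 12 (2005), R6.
- [DZ2] P. Di Francesco, P. Zinn-Justin, *Quantum Knizhnik–Zamolodchikov equation, generalized Razumov–Stroganov sum rules and extended Joseph polynomials*, arXiv:math-ph/0508059.
- [DZZ] P. Di Francesco, P. Zinn-Justin, J.-B. Zuber, *Sum rules for the ground states of the O(1) loop model on a cylinder and the XXZ spin chain*, arXiv:math-ph/0603009.
- [FJMM] B. Feigin, M. Jimbo, T. Miwa, E. Mukhin, *Symmetric polynomials vanishing on the shifted diagonals and Macdonald polynomials*, arXiv:math/0209042.
- [GKO] P. Goddard, A. Kent, D. Olive, *Virasoro algebras and coset space models*, Phys. Lett. B 152 (1985), 88–92.
- [K] M. Kasatani, *Subrepresentations in the polynomial representation of the double affine Hecke algebra of type $GL_n$ at $t^{k+1}q^{r-1}=1$*, arXiv:math/0501272.
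- [Kn] F. Knop, *Integrality of two variable Kostka functions*, J. Reine Angew. Math. 482 (1997), 177–189.
- [KP] M. Kasatani, V. Pasquier, *On polynomials interpolating between the stationary state of a O(n) model and a Q.H.E. ground state*, arXiv:cond-mat/0608160.
- [KT] M. Kasatani, Y. Takeyama, *The quantum Knizhnik–Zamolodchikov equation and non-symmetric Macdonald polynomials*, arXiv:math/0608773.
- [M1] I. G. Macdonald, *Symmetric Functions and Hall Polynomials*, 2nd ed., Oxford University Press, 1995.
- [M2] I. G. Macdonald, *Affine Hecke Algebras and Orthogonal Polynomials*, Cambridge University Press, 2003.
- [P] V. Pasquier, *Quantum incompressibility and Razumov Stroganov type conjectures*, arXiv:cond-mat/0506075.
- [RS] A. V. Razumov, Yu. G. Stroganov, *Spin chains and combinatorics*, J. Phys. A 34 (2001), 3185–3190.
- [SU] K. Shigechi, M. Uchiyama, *$A_k$ generalization of the O(1) loop model on a cylinder: affine Hecke algebra, q-KZ equation and the sum rule*, arXiv:math-ph/0612001.
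- [Z] P. Zinn-Justin, *Combinatorial point for higher spin loop models*, arXiv:math-ph/0603018.
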